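# Negative correlation and the optimal thin-shell constant for 1-symmetric convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex body is 1-symmetric if it is invariant under permutations and sign changes of the coordinates. For $\ell_p$ balls and Orlicz balls, the absolute coordinates of a uniform random point $X$ are negatively correlated, and Nayar and Tkocz asked whether the same holds for all 1-symmetric bodies. This paper shows that it does not, in any dimension $n\ge 8$. We then show that its main consequence survives asymptotically. We bound the limiting variance of $|X|^2$ by an explicit functional of the law of one coordinate, and the bound is attained for every possible limiting law. It follows that the squared coordinates are asymptotically negatively correlated, uniformly over all 1-symmetric bodies. It also follows that $\operatorname{Var}|X|^2\le(1+o(1))n$ in isotropic position. The constant $1$ is optimal and is attained by the cross-polytope.

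## 1. Introduction

Let $X=(X_1,\dots,X_n)$ be uniform on a convex body $K\subset\mathbb R^n$, and write $|X|$ for its Euclidean norm. The coordinates compete for room in $K$, so one may expect a large value of one to make large values of the others less likely. A standard form of this property is *subindependence*:

$$
\mathrm P(|X_1|\ge t_1,\dots,|X_n|\ge t_n)\le\prod_{i=1}^n \mathrm P(|X_i|\ge t_i)\qquad\text{for all }t_1,\dots,t_n\ge0. \tag{1}
$$

This paper studies (1) and its consequences for 1-symmetric bodies.

### 1.1. Negative correlation and thin shells

Integrating (1) gives $\operatorname{Cov}(|X_1|^p,|X_2|^p)\le0$ for every $p>0$. The case $p=2$ matters most. For exchangeable coordinates,

$$
\frac1n\operatorname{Var}|X|^2=\operatorname{Var}X_1^2+(n-1)\operatorname{Cov}(X_1^2,X_2^2), \tag{2}
$$

so negative correlation of the squares confines $X$ to a thin spherical shell. Anttila, Ball and Perissinaki [1] used this to prove a central limit theorem for $\ell_p$ balls.

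### 1.2. Contributions of this paper

We answer the question of Nayar and Tkocz [11] by showing that (1) fails for 1-symmetric bodies. The failure is severe: many coordinates can be large together with essentially the same probability, on a logarithmic scale, as a single one.

For the squares we prove a positive result. Uniformly over 1-symmetric bodies, the last term of (2) is at most $o(1)$, and it is strictly negative in high dimension unless the law of $X_1$ is nearly uniform. We also determine the optimal asymptotic constant in the thin-shell inequality for this class.

The proofs pass to the spacings between the sorted absolute coordinates. In these variables, sums over blocks of spacings have a strongly log-concave conditional law, whatever the body. This reduces the problem to two inequalities in one dimension.

### 1.3. Relationship to previous works

Subindependence originates with Ball and Perissinaki [2], and (1) holds for $\ell_p$ balls [1]. Wojtaszczyk [15] proved negative correlation of the squares for generalized Orlicz balls, and showed that invariance under sign changes alone is not enough. Pilipczuk and Wojtaszczyk [12] proved negative association, and hence (1), for generalized Orlicz balls.

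Nayar and Tkocz [11] observed that (1) fails for 1-symmetric log-concave *measures*, using an example of Bobkov and Nazarov. They left the case of *bodies* open. Our counterexample is in the same spirit: the largest coordinate acts as a random scale shared by all the others.

The thin-shell inequality $\operatorname{Var}|X|^2\le Cn$ for isotropic $X$ was proved by Klartag [8] for unconditional bodies and by Klartag and Lehec [10] in general. A recent preprint of Chen and Klartag [5] gives the optimal constant $8$ for log-concave measures, and shows that the simplex, with constant $4+o(1)$, is extremal among convex bodies. We lower this to $1+o(1)$ for 1-symmetric bodies.

Several of our tools are known. Multiplying by a gamma variable is a standard device; see [14]. Independent exponential spacings go back to Rényi [13] and were used for Lorentz balls in [7]. Inequality (9) below is due to Klartag [9]. Section 4.2 follows the extreme point method of Fradelizi and Guédon [6].

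### 1.4. Organization of the paper

Section 2 gives the setting and the main results. Sections 3, 4 and 5 prove the three theorems. Section 6 discusses what remains open.

## 2. Main results

### 2.1. Model

Let $\mathcal K_n$ be the set of 1-symmetric convex bodies in $\mathbb R^n$ that are isotropic, meaning $\mathrm EX_1^2=1$. Let $\mathcal F$ be the set of probability laws on $[0,\infty)$ with a nonincreasing log-concave density, and let $\mathcal F_1$ be those with second moment $1$.

For $K\in\mathcal K_n$, the law of $|X_1|$ lies in $\mathcal F_1$. The set $\mathcal F_1$ is weakly compact, and weak convergence to a limit in $\mathcal F$ implies convergence of all moments. These are standard consequences of log-concavity [3].

For a random variable $\xi$ with law in $\mathcal F$ and density $f$, define on the support of $f$

$$
\tau(x)=\frac1{f(x)}\int_x^\infty yf(y)\,dy. \tag{3}
$$

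This is the Stein kernel of the symmetrization of $\xi$. It satisfies $\mathrm E\tau(\xi)=\mathrm E\xi^2$.

A *Lorentz ball* is the unit ball of a norm $\sum_j w_jx_j^*$. Here $w_1\ge\dots\ge w_n\ge0$, $w_1>0$, and $x_1^*\ge\dots\ge x_n^*$ are the sorted absolute coordinates.

### 2.2. A sharp bound on the asymptotic variance

**Theorem 1 (Variance in terms of the marginal).** *Let $K_n\in\mathcal K_n$ along a sequence of dimensions $n\to\infty$, and suppose that $|X_1|$ converges in law to $\xi$. Then*

$$
\limsup_{n\to\infty}\frac1n\operatorname{Var}|X|^2\le 4\operatorname{Var}\tau(\xi). \tag{4}
$$

*For every law in $\mathcal F_1$ there are isotropic Lorentz balls with this limiting marginal for which $\frac1n\operatorname{Var}|X|^2\to4\operatorname{Var}\tau(\xi)$.*

The right side of (4) has two sharp upper bounds.

**Theorem 2 (Bounds in one dimension).** *Let $\xi$ have law in $\mathcal F$. Then*

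$$
4\operatorname{Var}\tau(\xi)\le\operatorname{Var}\xi^2, \tag{5}
$$

*with equality if and only if $\xi$ is uniform. Moreover,*

$$
4\operatorname{Var}\tau(\xi)\le(\mathrm E\xi^2)^2, \tag{6}
$$

*with equality when $\xi$ is exponential.*

### 2.3. Classical bodies as special cases

The table evaluates these quantities for three familiar limits, each with $\mathrm E\xi^2=1$.

| Body | Law of $\xi$ | $\tau(x)$ | $4\operatorname{Var}\tau(\xi)$ | $\operatorname{Var}\xi^2$ |
|---|---|---|---|---|
| Cube | uniform | $(3-x^2)/2$ | $4/5$ | $4/5$ |
| Euclidean ball | half-normal | $1$ | $0$ | $2$ |
| Cross-polytope | exponential | $1/2+x/\sqrt2$ | $1$ | $5$ |

### 2.4. Thin shells and correlation of the squares

**Corollary 1 (Optimal thin-shell constant).**

$$
\lim_{n\to\infty}\ \sup_{K\in\mathcal K_n}\frac1n\operatorname{Var}|X|^2=1 .
$$

*Proof.* Every sequence of bodies has a subsequence along which $|X_1|$ converges in law. So (4) and (6) bound the upper limit by $1$. The last part of Theorem 1 for the exponential law gives the matching lower bound. The Lorentz ball constructed in Section 3.7 is then the cross-polytope. ∎

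**Corollary 2 (Negative correlation of the squares).** *We have*

$$
\lim_{n\to\infty}\ \sup_{K\in\mathcal K_n}n\operatorname{Cov}(X_1^2,X_2^2)=0 .
$$

*Furthermore, for each $\eta>0$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, $K\in\mathcal K_n$ and $\mathrm EX_1^4\ge 9/5+\eta$, then $\operatorname{Cov}(X_1^2,X_2^2)\le-c/n$.*

*Proof.* Along a subsequence on which $|X_1|$ converges in law to $\xi$, (2) and (4) give

$$
\limsup n\operatorname{Cov}(X_1^2,X_2^2)\le4\operatorname{Var}\tau(\xi)-\operatorname{Var}\xi^2 .
$$

By (5), the right side is nonpositive. The cube has covariance zero, so the first claim follows.

If the second claim failed, there would be such a subsequence with $\mathrm E\xi^4\ge9/5+\eta$ and with the left side nonnegative. The uniform law in $\mathcal F_1$ has fourth moment $9/5$, so (5) is strict for this $\xi$, a contradiction. ∎

**Remark 1.** The value $9/5$ is the smallest fourth moment in $\mathcal F_1$. The second claim therefore excludes only bodies whose marginal is close to that of the cube.

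### 2.5. Failure of subindependence

Corollary 2 cannot be obtained from (1), because (1) is false. Consider the 1-symmetric polytopes

$$
K_{n,\lambda}=\{x\in\mathbb R^n:\ \|x\|_1+\lambda\|x\|_\infty\le1\},\qquad\lambda>0 .
$$

**Theorem 3 (Counterexamples).** *Let $X$ be uniform on $K_{n,\lambda}$.*

*(a) For every $n\ge8$ and all sufficiently large $\lambda$, the threshold $t=1/(\lambda+3)$ satisfies*

$$
\mathrm P(|X_1|\ge t,\ |X_2|\ge t)>\mathrm P(|X_1|\ge t)\,\mathrm P(|X_2|\ge t).
$$

*(b) Let $\lambda=n$, $2\le k=n^{o(1)}$ and $t=1/(n+k+1)$. Then both $\mathrm P(|X_1|\ge t)$ and $\mathrm P(|X_1|\ge t,\dots,|X_k|\ge t)$ equal $n^{-(1+o(1))n}$.*

*(c) Let $\lambda=n$. For every sufficiently large fixed integer $p$,*

$$
\liminf_{n\to\infty}n\operatorname{Corr}(|X_1|^p,|X_2|^p)>0 .
$$

Part (a) disproves (1), on taking $t_3=\dots=t_n=0$. Part (c) shows that Corollary 2 does not extend to all powers.

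## 3. Proof of Theorem 1

Sections 3.1–3.6 prove (4), and Section 3.7 proves that it is attained. Throughout, $C$ is an absolute constant and $\|\cdot\|_r$, applied to a random variable, is its $L^r$ norm. We use three standard facts.

- **Prékopa's theorem.** Marginals of log-concave densities are log-concave; see [4].
- **Moment comparison** [3]. A real log-concave variable $\zeta$ satisfies $\|\zeta\|_8\le C\|\zeta\|_1$.
- **The Brascamp–Lieb inequality** [4, Theorem 4.1], in the following case. Let $s\in(0,\infty)^d$ have density proportional to $e^{-\Psi(s)}\prod_i s_i^a$, where $\Psi$ is convex and $a>0$. The Hessian of its potential is at least $\operatorname{diag}(a/s_i^2)$. Hence every $C^1$ function $F\in L^2$ satisfies

$$
\operatorname{Var}F\le\frac1a\sum_i\mathrm E(s_i\partial_iF)^2. \tag{7}
$$

### 3.1. Pass to spacings

Let $V$ be $n+1$ times the norm whose unit ball is $K_n$. To prove (4) we may assume that $V$ is $C^1$ away from the origin. Indeed, in each dimension it can be approximated arbitrarily well by an $\ell_r$ norm, with $r$ even, of a symmetric finite family of linear functionals.

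Let $R$ be independent of $X$, with the gamma law of shape and rate $n+1$. Then $Y=RX$ has density proportional to $e^{-V}$, and $|Y_1|$ also converges in law to $\xi$.

For an integer $p\ge2$, put $G_p(x)=\sum_i|x_i|^p$. Independence gives

$$
\operatorname{Var}G_p(Y)=\mathrm ER^{2p}\operatorname{Var}G_p(X)+(n\mathrm E|X_1|^p)^2\operatorname{Var}R^p .
$$

Since $\mathrm ER^k=\prod_{i<k}\{1+i/(n+1)\}$, we have $n\operatorname{Var}R^p\to p^2$. Thus

$$
\frac1n\operatorname{Var}G_p(Y)=\frac{1+o(1)}n\operatorname{Var}G_p(X)+p^2(\mathrm E\xi^p)^2+o(1). \tag{8}
$$

Put $g=|Y|^2$. Because $\mathrm E\tau(\xi)=\mathrm E\xi^2=1$, it suffices to show that $\limsup\frac1n\operatorname{Var}g\le4\mathrm E\tau(\xi)^2$.

Let $y_1\ge\dots\ge y_n$ be the sorted absolute coordinates of $Y$, and set $y_{n+1}=0$. Define

$$
\Delta_j=y_j-y_{j+1},\qquad m_j=\mathrm E\Delta_j,\qquad Q_j=y_1+\dots+y_j=\sum_l\min(j,l)\Delta_l .
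$$

The vector $\Delta$ has density proportional to $e^{-\Phi}$ on $(0,\infty)^n$, where $\Phi(\Delta)=V(y)$ is convex and nondecreasing in each variable. From now on, $\partial_j$ differentiates with respect to $\Delta_j$. In particular,

$$
g=\sum_{j,l}\min(j,l)\Delta_j\Delta_l,\qquad \partial_jg=2Q_j .
$$

The variables $s_j=\sqrt{\Delta_j}$ have density proportional to $e^{-\Phi(s_1^2,\dots,s_n^2)}\prod_js_j$, and $\Phi(s_1^2,\dots,s_n^2)$ is convex. So (7) with $a=1$ yields

$$
\operatorname{Var}F\le4\sum_j\mathrm E(\Delta_j\partial_jF)^2. \tag{9}
$$

### 3.2. Find useful properties of the spacings

**Property 1.** *We have $\partial_j\Phi=w_1+\dots+w_j$, where $w_1\ge\dots\ge w_n\ge0$ and $w_i\le Cn/i$ at every point.*

Here $w$ is the gradient of $V$ at $y$. Its entries are nonnegative and ordered because $V$ is convex and 1-symmetric. With $\mathbf 1=(1,\dots,1)$,

$$
iw_i\le\langle w,\mathbf 1\rangle\le V(\mathbf 1).
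$$

The body contains $(|X_1|,\dots,|X_n|)$, so it contains the mean $\mathrm E|X_1|\cdot\mathbf 1$. Moment comparison gives $\mathrm E|X_1|\ge1/C$, and hence $V(\mathbf 1)\le Cn$.

**Property 2.** *The sequence $m_j$ is nonincreasing, and $m_j\le4/j$.*

Since $\partial_j\Phi\le\partial_{j+1}\Phi$, the density at a point with $\Delta_j>\Delta_{j+1}$ is at least the density at the point with these two entries exchanged. So $m_j\ge m_{j+1}$.

In the variables $j\Delta_j$, the partial derivatives are $\partial_j\Phi/j$, which are nonincreasing in $j$. The same argument then shows that $jm_j$ is nondecreasing. Also

$$
\sum_jjm_j=\mathrm EQ_n=n\mathrm E|X_1|\le n .
$$

Thus $jm_j\le2$ for $j\le\lceil n/2\rceil$. For larger $j$, we have $m_j\le m_{\lceil n/2\rceil}\le4/n$.

**Property 3.** *With $\ell_j=\log(en/j)$,*

$$
\|\Delta_j\|_8\le C/j,\qquad\|y_j\|_8\le C\ell_j,\qquad\|Q_j\|_8\le Cj\ell_j, \tag{10}
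$$

$$
\operatorname{Var}y_j\le C/j,\qquad\|Q_j-\mathrm EQ_j\|_4\le C\sqrt n. \tag{11}
$$

Linear functions of $\Delta$ are log-concave. So (10) follows from Property 2, moment comparison and the triangle inequality. Inequality (9) then bounds $\operatorname{Var}y_j$ by $C\sum_{l\ge j}l^{-2}$, and $\operatorname{Var}Q_j$ by $C\sum_l\min(j,l)^2l^{-2}\le Cn$. Moment comparison gives (11).

### 3.3. Remove the largest coordinates

Fix $\varepsilon\in(0,1/2)$ and an integer $B\ge2$, and let $n$ be large. Choose $J\in[\varepsilon n,\varepsilon n+B)$ such that $B$ divides $n-J$. Define

$$
\tilde g=\sum_{j,l>J}\min(j,l)\Delta_j\Delta_l .
$$

The derivative $\partial_j(g-\tilde g)$ equals $2Q_j$ for $j\le J$, and it equals $2\sum_{l\le J}l\Delta_l$ for $j>J$. By (9) and (10),

$$
\operatorname{Var}(g-\tilde g)\le C\sum_{j\le J}\ell_j^2+C\sum_{j>J}\frac{J^2}{j^2}\le Cn\varepsilon\log^2(e/\varepsilon). \tag{12}
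$$

Since $0\le\partial_j\tilde g\le2Q_j$, the same inequalities give $\operatorname{Var}\tilde g\le C\sum_j\ell_j^2\le Cn$. Also $\|\tilde g\|_8\le\|g\|_8\le Cn$. Interpolating between $L^2$ and $L^8$ gives

$$
\|\tilde g-\mathrm E\tilde g\|_4\le Cn^{5/6}. \tag{13}
$$

### 3.4. Condition on the proportions within blocks

Split $\{J+1,\dots,n\}$ into consecutive blocks $b$ of length $B$, and let $j_b$ be the last index of $b$. Put

$$
S_b=\sum_{j\in b}\Delta_j,\qquad Z_j=\Delta_j/S_b\quad(j\in b).
$$

Given $Z$, the variables $(\Delta_1,\dots,\Delta_J,S)$ have density proportional to $e^{-\Phi}\prod_bS_b^{B-1}$. The function $\Phi$ is convex in these variables, because $\Delta$ depends on them linearly.

By Prékopa's theorem, the conditional law of $S$ has the form required in (7), with $a=B-1$. Given $Z$, the function $\tilde g$ depends only on $S$, and

$$
0\le S_b\frac{\partial\tilde g}{\partial S_b}=\sum_{j\in b}\Delta_j\partial_j\tilde g\le2S_bQ_{j_b}.
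$$

Therefore

$$
\mathrm E\operatorname{Var}(\tilde g\mid Z)\le\frac4{B-1}\sum_b\|S_bQ_{j_b}\|_2^2. \tag{14}
$$

By (9) and (10), $\operatorname{Var}S_b\le CB/J^2$ and $\|S_b\|_4\le CB/J$. Using (11) and $\mathrm EQ_{j_b}\le n$, we obtain

$$
\begin{aligned}
\|S_bQ_{j_b}\|_2&\le\mathrm ES_b\,\mathrm EQ_{j_b}+\|S_b-\mathrm ES_b\|_2\,\mathrm EQ_{j_b}+\|S_b\|_4\|Q_{j_b}-\mathrm EQ_{j_b}\|_4\\
&\le\mathrm ES_b\,\mathrm EQ_{j_b}+C\sqrt B/\varepsilon .
\end{aligned}
$$

The Cauchy–Schwarz inequality gives $(\mathrm ES_b)^2\le B\sum_{j\in b}m_j^2$. Since $Q_j/j$ is nonincreasing, $Q_{j_b}\le(1+B/J)Q_j$ for $j\in b$.

There are at most $n/B$ blocks, so (14) and Minkowski's inequality give

$$
\Big\{\frac1n\mathrm E\operatorname{Var}(\tilde g\mid Z)\Big\}^{1/2}\le2\sqrt{\frac B{B-1}}\Big(1+\frac BJ\Big)\sqrt{\Sigma_n}+\frac C{\varepsilon\sqrt B}, \tag{15}
$$

where

$$
\Sigma_n=\frac1n\sum_{j=1}^n(m_j\mathrm EQ_j)^2 .
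$$

### 3.5. Control the dependence on the proportions

Let $\psi=\mathrm E(\tilde g\mid Z)$, viewed as a function of $\Delta$. For $j\in b$, define

$$
D_jF=\Delta_j\Big(\partial_jF-\sum_{l\in b}Z_l\partial_lF\Big).
$$

For $l\in b$ we have $\Delta_j\partial_jZ_l=Z_j(\delta_{jl}-Z_l)$. The operator $D_j$ differentiates in this direction of $Z$, with $S$ and $\Delta_1,\dots,\Delta_J$ held fixed.

The function $\Phi$ has bounded gradient and grows linearly, so we may differentiate the conditional expectation under the integral sign. This gives

$$
\Delta_j\partial_j\psi=\mathrm E(D_j\tilde g\mid Z)-\operatorname{Cov}(\tilde g,D_j\Phi\mid Z).
$$

For $j$ and $l$ in the same block,

$$
|\partial_j\Phi-\partial_l\Phi|\le CBn/J,\qquad|\partial_j\tilde g-\partial_l\tilde g|\le2By_{J+1}.
$$

The first bound is Property 1, and the second follows from the formula for $\tilde g$. By (10), both $\|D_j\Phi\|_4$ and $\|D_j\tilde g\|_2$ are $O(1/n)$, with constants that depend on $B$ and $\varepsilon$.

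The conditional Cauchy–Schwarz inequality and (13) now give

$$
\|\Delta_j\partial_j\psi\|_2\le\|D_j\tilde g\|_2+\|\tilde g-\mathrm E\tilde g\|_4\|D_j\Phi\|_4=O(n^{-1/6}).
$$

Since $\partial_j\psi=0$ for $j\le J$, inequality (9) yields

$$
\operatorname{Var}\psi=O(n^{2/3}). \tag{16}
$$

### 3.6. Express the limit in terms of the marginal

Let $f$ be the density of $\xi$, and define $q$ on $(0,1)$ by $\mathrm P\{\xi>q(u)\}=u$. Then $q$ is differentiable, with $q'(u)=-1/f(q(u))$. Put $q_n(u)=\mathrm Ey_{\lceil un\rceil}$.

Let $\theta$ be uniform on $(0,1)$ and independent of $Y$. Then $y_{\lceil\theta n\rceil}$ has the law of $|Y_1|$. By (11), it differs from $q_n(\theta)$ by $o(1)$ in $L^1$. Hence $q_n(\theta)$ converges in law to $\xi$. Since $q_n$ is nonincreasing, $q_n(u)\to q(u)$ for every $u\in(0,1)$.

The increments $m_j$ are monotone, so $nm_{\lceil un\rceil}$ lies asymptotically between the difference quotients of $-q$ on the two sides of $u$. Thus

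$$
nm_{\lceil un\rceil}\to1/f(q(u)).
$$

By (10), $q_n(u)\le C\log(e/u)$. Dominated convergence gives

$$
\frac1n\mathrm EQ_{\lceil un\rceil}\to\int_0^uq(v)\,dv=\int_{q(u)}^\infty yf(y)\,dy .
$$

Consequently $m_{\lceil un\rceil}\mathrm EQ_{\lceil un\rceil}\to\tau(q(u))$. These products are also bounded by $C\log(e/u)$, so $\Sigma_n\to\mathrm E\tau(\xi)^2$.

Combining this limit with (12), (15) and (16) gives

$$
\limsup_{n\to\infty}\Big(\frac1n\operatorname{Var}g\Big)^{1/2}\le2\sqrt{\frac B{B-1}}\,\{\mathrm E\tau(\xi)^2\}^{1/2}+\frac C{\varepsilon\sqrt B}+C\sqrt\varepsilon\log(e/\varepsilon).
$$

Letting $B\to\infty$ and then $\varepsilon\to0$ proves (4).

### 3.7. Obtain a matching lower bound for Lorentz balls

Take any law in $\mathcal F$, with density $f$ and with $q$ as above. Put $I(u)=f(q(u))$ on $(0,1)$, and $I(1)=f(0)$. The derivative of $I$ is $-(\log f)'(q(u))$, so $I$ is positive, nondecreasing and concave. Also $q(u)=\int_u^1dv/I(v)$.

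Set $W_0=0$ and $W_j=nI(j/n)$. The increments $w_j=W_j-W_{j-1}$ are nonnegative and nonincreasing. Let $K_n$ be the Lorentz ball

$$
K_n=\Big\{x:\ \sum_jw_jx_j^*\le n+1\Big\}.
$$

Then $\Phi=\sum_jW_j\Delta_j$. The spacings are therefore independent exponentials, with means $m_j=1/W_j\le1/\{jf(0)\}$.

It follows that $\mathrm Ey_{\lceil un\rceil}\to q(u)$ and $\operatorname{Var}y_{\lceil un\rceil}\to0$. Hence $|Y_1|$ and $|X_1|$ converge in law to $\xi$.

Let $p\ge2$ be an integer and $G=G_p(Y)$. Then $\partial_jG=p\sum_{i\le j}y_i^{p-1}$ is nondecreasing in $\Delta_j$. Integration by parts and Chebyshev's association inequality give

$$
\operatorname{Cov}(G,\Delta_j)=m_j\mathrm E(\Delta_j\partial_jG)\ge m_j^2\,\mathrm E\partial_jG .
$$

Bessel's inequality then yields $\operatorname{Var}G\ge\sum_j(m_j\mathrm E\partial_jG)^2$.

Define

$$
H_p(x)=\frac p{f(x)}\int_x^\infty y^{p-1}f(y)\,dy .
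$$

By Jensen's inequality and Fatou's lemma, $\liminf m_j\mathrm E\partial_jG\ge H_p(q(u))$ for $j=\lceil un\rceil$. A second use of Fatou's lemma gives $\liminf\frac1n\operatorname{Var}G\ge\mathrm EH_p(\xi)^2$. Since $\mathrm EH_p(\xi)=p\mathrm E\xi^p$, (8) implies

$$
\liminf_{n\to\infty}\frac1n\operatorname{Var}G_p(X)\ge\operatorname{Var}H_p(\xi). \tag{17}
$$

Finally, $H_2=2\tau$. If $\mathrm E\xi^2=1$, a dilation by a factor tending to $1$ makes $K_n$ isotropic. Then (4) and (17) give the claimed equality. ∎

## 4. Proof of Theorem 2

Write $f=e^{-U}$ on $[0,\omega)$, where $\omega\le\infty$ is the endpoint of the support and $U$ is convex and nondecreasing. Put $\sigma^2=\mathrm E\xi^2$.

Log-concavity gives $f(x+s)f(0)\le f(x)f(s)$, so $\tau(x)\le(x+\mathrm E\xi)/f(0)$. All moments used below are therefore finite.

### 4.1. Compare with independent coordinates

Differentiating (3) gives $\tau'=-x+\tau U'$ almost everywhere. Hence $x^2+2\tau(x)$ has derivative $2\tau U'\ge0$, and

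$$
\begin{aligned}
\operatorname{Var}\xi^2-4\operatorname{Var}\tau(\xi)&=\operatorname{Cov}\{\xi^2+2\tau(\xi),\ \xi^2-2\tau(\xi)\}\\
&=\int_0^\omega2\tau(t)U'(t)\operatorname{Cov}\{1_{\xi>t},\ \xi^2-2\tau(\xi)\}\,dt .
\end{aligned}
$$

By Fubini's theorem, $\mathrm E\{\tau(\xi);\xi>t\}=\mathrm E\{\xi(\xi-t);\xi>t\}$. Also $\mathrm E\{\xi^2-2\tau(\xi)\}=-\sigma^2$. The covariance in the integrand therefore equals

$$
\mathrm E\{t^2+\sigma^2-(\xi-t)^2;\ \xi>t\}.
$$

The tail function of $\xi$ is log-concave, so $\mathrm P(\xi>t+s)\le\mathrm P(\xi>t)\mathrm P(\xi>s)$. Thus $\mathrm E\{(\xi-t)^2\mid\xi>t\}\le\sigma^2$, and

$$
\operatorname{Var}\xi^2-4\operatorname{Var}\tau(\xi)\ge2\int_0^\omega\tau(t)U'(t)\,t^2\,\mathrm P(\xi>t)\,dt\ge0 .
$$

Equality forces $U'=0$ almost everywhere, so that $\xi$ is uniform. The uniform law does give equality, by Section 2.3. This proves (5).

### 4.2. Reduce to a family with two parameters

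Inequality (6) says that $\mathrm E\tau(\xi)^2\le\frac54\sigma^4$. By truncation, Fatou's lemma and scaling, we may assume that $\sigma=1$ and that $f$ is supported in a fixed bounded interval $[0,A]$. Let $\mathcal D$ be the set of densities of laws in $\mathcal F_1$ supported there. These densities are uniformly bounded, and $\mathcal D$ is compact in $L^1$ by Helly's theorem.

For $\varphi\in C^1[0,A]$ with $\varphi(0)=0$, define the linear functional

$$
\Lambda_\varphi(f)=\int\{2x\varphi(x)-\varphi'(x)^2\}f(x)\,dx=\int(2\tau\varphi'-\varphi'^2)f .
$$

Then $\mathrm E\tau(\xi)^2=\sup_\varphi\Lambda_\varphi(f)$, so it suffices to bound each $\Lambda_\varphi$ by $5/4$ on $\mathcal D$.

Among the maximizers of $\Lambda_\varphi$, choose an $f$ that maximizes $\int f^2$. This $f$ is not the midpoint of two distinct members of $\mathcal D$. Write

$$
U(x)=U(0)+\int(x-s)_+\,d\nu(s),
$$

with $\nu$ a nonnegative measure on $[0,\omega)$.

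Suppose that $\nu$ charges two disjoint compact intervals in $[0,\omega)$. Let $U_1$ and $U_2$ be their contributions to $U$. These functions are bounded, convex and nondecreasing, and $1,U_1,U_2$ are linearly independent. Some nonzero combination $h=h_0+h_1U_1+h_2U_2$ therefore satisfies $\int hf=\int x^2hf=0$.

For small $|\delta|$, the function

$$
(u_1,u_2)\mapsto u_1+u_2-\log\{1+\delta(h_0+h_1u_1+h_2u_2)\}
$$

is convex and increasing in both variables on the relevant bounded range. Since $U-U_1-U_2$ is also convex and nondecreasing, $f(1\pm\delta h)\in\mathcal D$. This contradicts the choice of $f$.

Hence $\nu$ is zero or a single atom. After rescaling, it remains to prove (6) for densities proportional to

$$
f_0(x)=e^{-(x-a)_+}\quad\text{on }[0,a+L],\qquad a,L\ge0 .
$$

### 4.3. Check the remaining family

Let $\mu_k=\int_0^Ly^ke^{-y}dy$ and $T(x)=\int_x^{a+L}yf_0(y)\,dy$. Then $T(a)=a\mu_0+\mu_1$, and

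$$
M_0=\int f_0=a+\mu_0,\qquad M_2=\int x^2f_0=\tfrac13a^3+a^2\mu_0+2a\mu_1+\mu_2 .
$$

On $[0,a]$ we have $T(x)=T(a)+(a^2-x^2)/2$. On $[a,a+L]$ we have $(T^2/f_0)'=T^2/f_0-2xT$. Integrating gives

$$
\mathcal J=\int\frac{T^2}{f_0}=\tfrac2{15}a^5+\tfrac23a^3T(a)+(a-1)T(a)^2+2a^2\mu_1+3a\mu_2+\mu_3 .
$$

We must show that $\frac54M_2^2-M_0\mathcal J\ge0$. This expression equals $\sum_{i=0}^6c_ia^i$, where

$$
\begin{aligned}
c_6&=\tfrac1{180},\qquad c_5=\tfrac1{30}\mu_0,\qquad c_4=\mu_1-\tfrac5{12}\mu_0^2,\\
c_3&=\tfrac56\mu_2+\tfrac73\mu_0\mu_1-2\mu_1+\mu_0^2-\mu_0^3,\\
c_2&=4\mu_1^2+\tfrac52\mu_0\mu_2-3\mu_2-2\mu_0^2\mu_1+\mu_0^3,\\
c_1&=5\mu_1\mu_2-\mu_3+\mu_1^2-\mu_0\mu_1^2+2\mu_0^2\mu_1-3\mu_0\mu_2,\\
c_0&=\tfrac54\mu_2^2-\mu_0\mu_3+\mu_0\mu_1^2 .
\end{aligned}
$$

We show that every coefficient is nonnegative. This is clear for $c_6$ and $c_5$. For $c_4$, it follows from $2\mu_1-\mu_0^2=2e^{-L}(\sinh L-L)\ge0$.

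For the others, substituting $\mu_k=k!\{1-e^{-L}\sum_{i\le k}L^i/i!\}$ gives

$$
\begin{aligned}
e^{3L}c_3&=2e^{3L}-(\tfrac56L^2+2L+\tfrac{10}3)e^{2L}+\tfrac13(7L+1)e^L+1,\\
e^{3L}c_2&=2e^{3L}+(\tfrac12L^2-5L-9)e^{2L}+(\tfrac{13}2L^2+9L+6)e^L+2L+1,\\
e^{3L}c_1&=(L^3+L^2-10L-7)e^{2L}+(5L^3+12L^2+16L+8)e^L+L^2-1,\\
e^{3L}c_0&=(L^3-2L^2-6L-1)e^{2L}+(\tfrac54L^4+4L^3+8L^2+8L+2)e^L-(1+L)^2 .
\end{aligned}
$$

All four are entire functions of $L$, and we check that their derivatives at $L=0$ are nonnegative. The derivatives of orders $0$, $1$ and $2$ vanish. The table lists the next few exactly. In every order $N\ge3$, the terms with $e^L$ contribute a nonnegative amount, so the last column is a lower bound.

| Function | Derivatives of order $3,4,\dots$ | Lower bound in order $N$ |
|---|---|---|
| $e^{3L}c_3$ | $2/3$ | $2\cdot3^N-2^N\{\tfrac5{24}N(N-1)+N+\tfrac{10}3\}$ |
| $e^{3L}c_2$ | $0,2,59$ | $2\cdot3^N+2^{N-3}(N^2-21N-72)$ |
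| $e^{3L}c_1$ | $0,0,4,136,1002$ | $2^{N-3}(N^3-N^2-40N-56)$ |
| $e^{3L}c_0$ | $0,0,0,4,140,1142,5934$ | $2^{N-3}(N^3-7N^2-18N-8)$ |

The four lower bounds are nonnegative for $N\ge4$, $6$, $8$ and $10$, respectively:

- The first holds at $N=4$, and the expression in braces grows by a factor less than $3/2$ at each later step.
- The second follows from $N^2-21N-72\ge-182$ for integers $N$, and $16(3/2)^6>182$.
- The two cubics are positive and increasing from $N=8$ and $N=10$, respectively.

This covers all orders and proves (6). Equality for the exponential law was computed in Section 2.3. ∎

## 5. Proof of Theorem 3

By symmetry, we may work in the positive orthant. Put $\Pi_k=\prod_{j=1}^k(\lambda+j)$.

Sorting the first $k$ coordinates and passing to their spacings divides the set below into $k!$ simplices. This gives

$$
\operatorname{vol}\Big\{z\in\mathbb R_+^n:\ \sum_iz_i+\lambda\max_{i\le k}z_i\le\beta\Big\}=\frac{k!\,\beta^n}{n!\,\Pi_k}. \tag{18}
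$$

In particular, the positive part of $K_{n,\lambda}$ has volume $1/\Pi_n$.

Let $t=1/(\lambda+k+1)$, and let $P_i$ be the probability that $|X_1|,\dots,|X_i|\ge t$.

If $x_1,\dots,x_k\ge t$, then the other coordinates sum to at most $1-(\lambda+k)t=t$. So the maximum is attained among the first $k$ coordinates. Subtracting $t$ from each of these maps the event onto the set in (18) with $\beta=t$.

For $P_1$, we enlarge the event by replacing $\|x\|_\infty$ with $x_1$. We then use (18) with one distinguished coordinate and $\beta=1-(\lambda+1)t=kt$. These two computations give

$$
P_k=\frac{k!\,\Pi_nt^n}{n!\,\Pi_k},\qquad P_1\le\frac{k^n\,\Pi_nt^n}{n!\,(\lambda+1)}. \tag{19}
$$

**Part (a).** For $k=2$, (19) gives

$$
\frac{P_2}{P_1^2}\ge\frac{2\,n!}{4^n}\cdot\frac{\lambda+1}{(\lambda+2)\Pi_nt^n}.
$$

The last factor tends to $1$ as $\lambda\to\infty$. The first equals $80640/65536>1$ at $n=8$ and increases afterwards.

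**Part (b).** For $\lambda=n$, we have $e^{-k}\le\Pi_nt^n\le2^n$ and $\Pi_k\le(2n)^k$. Hence

$$
\frac{e^{-k}}{n!\,(2n)^k}\le P_k\le P_1\le\frac{(2k)^n}{n!}.
$$

Both outer terms are $n^{-(1+o(1))n}$ when $k=n^{o(1)}$.

**Part (c).** Apply Section 3.7 to $f(x)=2e^{-x}$ on $[0,\omega]$, with $\omega=\log2$. Here $I(u)=1+u$ and $W_j=n+j$, so the Lorentz ball is a dilate of $K_{n,n}$. For this dilate, (17) and exchangeability give

$$
\liminf_{n\to\infty}n\operatorname{Cov}(|X_1|^p,|X_2|^p)\ge\operatorname{Var}H_p(\xi)-\operatorname{Var}\xi^p .
$$

Let $p\to\infty$. For $x<\omega$, we have $\omega^{-p}x^p\to0$ and $\omega^{-p}H_p(x)\to f(\omega)/f(x)=e^x/2$. Both expressions are bounded by $1$. Therefore

$$
\omega^{-2p}\{\operatorname{Var}H_p(\xi)-\operatorname{Var}\xi^p\}\to\operatorname{Var}(e^\xi/2)>0 .
$$

For fixed $p$, the variance of $|X_1|^p$ converges to that of $\xi^p$. Correlations are unchanged by dilation, so the claim follows. ∎

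## 6. Discussion and extensions

Subindependence fails for 1-symmetric convex bodies (Theorem 3), and so does negative correlation of high powers. The squares behave differently. Their asymptotic variance is controlled sharply by the marginal (Theorem 1). As a result, the cube is asymptotically extremal for the correlation of the squares, and the cross-polytope is asymptotically extremal for the thin-shell variance.

Our positive results are asymptotic. We have not proved that $\operatorname{Cov}(X_1^2,X_2^2)\le0$ for every 1-symmetric body. In high dimension, Corollary 2 leaves only bodies whose marginal is close to uniform. Treating those would require error terms that vanish at the cube, which ours do not.

Two further questions are natural. One is the smallest dimension in which (1) fails. It is at most $8$, and it exceeds $2$, because in the plane the conditional law of $|X_2|$ is uniform on an interval that shrinks as $|X_1|$ grows. The other is whether the cross-polytope maximizes $\operatorname{Var}|X|^2$ over $\mathcal K_n$ exactly once $n$ is large.
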